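\documentclass[a4paper,oneside]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Rea}{Re}
\newcommand{\group}{\mathit{\Gamma}}
\newcommand{\h}{\mathbb H}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\mc}{\mathcal}
\newcommand{\wh}{\widehat}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\etop}{\chi_e^{\mathrm{top}}}
\newcommand{\eorb}{\chi_e^{\mathrm{orb}}}

\begin{document}

\title{The divisor of the Selberg zeta function for non-unitary twists}
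\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We factorize the Selberg zeta function of any geometrically finite hyperbolic orbisurface, twisted by any finite-dimensional representation with non-expanding cusp monodromy, into a Weierstrass product over the Laplace resonances and explicit Barnes and gamma factors. This is the full range of twists for which the Euler product converges. The result extends the theorem of Doll and Pohl on unitary twists. Two contributions appear that are absent in the unitary case: one from unipotent Jordan blocks at the cusps, and one from exceptional eigenvalues of the monodromy around the funnels. We also find the exact order of growth of the number of resonances, and prove a Weyl law in finite area.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\group$ be a finitely generated Fuchsian group and $X=\group\backslash\h$. The area of $X$ may be finite or infinite, and $X$ may have orbifold points. Let $\chi\colon\group\to\mathrm{GL}(V)$ be a representation on a finite-dimensional complex vector space $V\neq0$. The twisted Selberg zeta function is
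\begin{equation}\label{eq:Z}
Z_{X,\chi}(s)=\prod_{[g]}\prod_{k=0}^\infty\det\bigl(1-\chi(g)e^{-(s+k)\ell(g)}\bigr),
\end{equation}
where $[g]$ runs through the conjugacy classes of primitive hyperbolic elements and $\ell(g)$ is the translation length. One says that $\chi$ has \emph{non-expanding cusp monodromy} if all eigenvalues of $\chi(g)$ have modulus $1$ whenever $g$ is parabolic. Fedosova and Pohl \cite{FP1} proved that \eqref{eq:Z} then converges in a right half-plane, and that otherwise (for non-elementary $\group$) it converges absolutely nowhere. In this article we determine the divisor of $Z_{X,\chi}$ for all twists with non-expanding cusp monodromy.

The statement involves three products of gamma functions. For a cusp or funnel $E$, let $g_E$ generate the corresponding subgroup of $\group$. Let $\mc J$ be the multiset of the sizes of the Jordan blocks with eigenvalue $1$ of $\chi(g_E)$, collected over all cusps $E$. For $j\in\N_0$ put
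\[
f_j=\sum_{\text{funnels }F}\ \sum_\pm\dim\ker\bigl(\chi(g_F)-e^{\pm(j+1/2)\ell(g_F)}\bigr).
\]
Only finitely many $f_j$ are nonzero. Set
\[
\Gamma_c(s)=\prod_{d\in\mc J}\prod_{j=0}^{d-1}\Gamma\bigl(s-\tfrac12-\lfloor\tfrac j2\rfloor\bigr),\qquad
\Gamma_f(s)=\prod_{j\ge0}\Gamma\bigl(s+\tfrac12+j\bigr)^{f_j}.
\]
If $X$ is a parabolic cylinder, let $\Gamma_{\mathrm{disk}}(s)=\prod_{d\in\mc J}\prod_{j=0}^{d-1}\Gamma(s+\frac12+\lfloor\frac j2\rfloor)$, and otherwise let $\Gamma_{\mathrm{disk}}=1$. The resonances, their genus $2$ Weierstrass product $\mc P_{X,\chi}$, and the entire functions $G_\infty$ and $G_{X^\wedge,\chi}$ are defined in Section~\ref{sec:objects}. We write $\etop(X)$ and $\eorb(X)$ for the topological and the orbifold Euler characteristic.

\begin{theorem}\label{thm:A}
Let $\group$ be a finitely generated Fuchsian group and let $\chi$ have non-expanding cusp monodromy. Then the resolvent of the twisted Laplacian continues meromorphically to $\C$, with poles of finite multiplicity. The function $Z_{X,\chi}$ continues meromorphically to $\C$, and
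\[
Z_{X,\chi}(s)=e^{q(s)}\,G_{X^\wedge,\chi}(s)\,G_\infty(s)^{-\dim(V)\etop(X)}\,
\frac{\Gamma_c(s)}{\Gamma_f(s)\,\Gamma_{\mathrm{disk}}(s)}\,\mc P_{X,\chi}(s)
\]
for a polynomial $q$ of degree at most $2$.
\end{theorem}

\begin{theorem}\label{thm:B}
In the situation of Theorem~\ref{thm:A}, the number $N(\rho)$ of resonances of modulus at most $\rho$, counted with multiplicity, is $O(\rho^2)$ as $\rho\to\infty$. If $\group$ is non-elementary, then $N(\rho)\asymp\rho^2$. If $X$ has finite area, then
\[
N(\rho)\sim\frac{\dim(V)\vol(X)}{2\pi}\,\rho^2 .
\]
\end{theorem}

We compare these results with earlier work.

\begin{itemize}
\item For unitary $\chi$, all Jordan blocks have size $1$ and $\Gamma_f=1$. In infinite area, Theorem~\ref{thm:A} then becomes the main theorem of Doll and Pohl \cite{DP}, which extends results of Patterson and Perry \cite{PP} and of Borthwick, Judge and Perry \cite{BJP}. Unitary twists in finite area are classical \cite{Ve,Fi}.

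\item For non-unitary twists on compact $X$, the divisor was found by Frahm and Spilioti \cite{FS} and by B\'enard, Frahm and Spilioti \cite{BFS}, using non-unitary trace formulas that go back to M\"uller \cite{Mu2}. For non-compact $X$, meromorphy of $Z_{X,\chi}$ is proved in \cite{FP1} provided that $\group$ has a strict transfer operator approach, and many groups do \cite{PW}. A spectral description of the zeros is left open in \cite{FP1}, and the survey \cite{Po} records the expectation that \cite{DP} extends to these twists. Twisted Eisenstein series and their Fourier expansions are studied in \cite{BO,FP2}.

\item The formula of \cite{DP} does not extend verbatim. It fails as soon as $\mc J$ contains some $d\ge3$ or some $f_j$ is nonzero; see Section~\ref{sec:examples}. The factor $\Gamma_f$ is an analogue of the kernel term by which scattering poles and resonances differ in Guillarmou's work \cite{Gu}. That term vanishes on untwisted surfaces.

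\item Without twist, Theorem~\ref{thm:B} goes back to Guillop\'e and Zworski \cite{GZ} in infinite area and to Selberg in finite area (see \cite{Mu1}). The upper bound for unitary twists in infinite area is due to Doll, Fedosova and Pohl \cite{DFP}.
\end{itemize}

Since the Laplacian is not self-adjoint here, we do not follow the scattering-theoretic route of \cite{BJP,DP}. We replace the ends by their Dirichlet-to-Neumann maps and identify $Z_{X,\chi}$, up to explicit factors, with the determinant of the resulting boundary value problem. This combines the cut-off Laplacian of Lax--Phillips and Colin de Verdi\`ere \cite{LP,CdV} with the gluing of determinants of Burghelea, Friedlander and Kappeler \cite{BFK}; see also \cite{GG}. The unfolding of the resolvent trace is as in \cite{BJP,DP}.

\subsection*{Structure of the article}
Section~\ref{sec:objects} fixes the definitions, Section~\ref{sec:ends} treats the model ends, and Section~\ref{sec:examples} illustrates the new factors. In Section~\ref{sec:spectral} we continue the resolvent and construct the determinant. Section~\ref{sec:traces} relates it to $Z_{X,\chi}$, and Section~\ref{sec:proofs} completes the proofs.

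\section{Fundamental objects}\label{sec:objects}

A \emph{section} is a function $u\colon\h\to V$ with $u(gz)=\chi(g)u(z)$ for all $g\in\group$. The positive hyperbolic Laplacian $\Delta$ acts on sections componentwise. We write $\lambda=s(1-s)$, $\psi=\Gamma'/\Gamma$ and $n_p=\sum_{d\in\mc J}d$. The order $\ord_{s_0}$ of a meromorphic function is negative at poles. We fix a large real number $s_1$, which will be enlarged finitely often. Except in Sections~\ref{sec:examples} and~\ref{sec:elem}, the group $\group$ is non-elementary.

\subsection{Ends and modes}
The orbisurface $X$ is the union of a compact orbifold $K$ with smooth boundary and finitely many ends
\[
E=[0,\infty)_r\times(\R/\ell\Z)_x,\qquad dr^2+w(r)^2dx^2 .
\]
Here $w=\cosh r$ in a funnel and $w=e^{-r}$ in a cusp, where we also use $y=e^r$. These coordinates extend to a collar $-\epsilon<r\le0$ in $K$. Let $X_0$ be the union of $K$ and the cusps. By Gauss--Bonnet,
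\[
\kappa:=\frac{\dim(V)\vol(X_0)}{2\pi}=-\dim(V)\,\eorb(X)>0 .
\]

Let $g_E$ act by $x\mapsto x+\ell$. Write $A=\chi(g_E)=e^{i\ell W}$, where the eigenvalues of $W$ have real part in $(-\pi/\ell,\pi/\ell]$. In a cusp they are real. On $E$ a section has the expansion
\[
u=\sum_{k\in\Z}e^{ix\Omega_k}u_k(r),\qquad \Omega_k=W+2\pi k/\ell,
\]
and $\Delta$ acts on $u_k$ by $L_k=-w^{-1}\partial_rw\partial_r+w^{-2}\Omega_k^2$. In a cusp we split $u_0$ further into its components in the generalized kernel $V_0$ of $W$ and in the sum of the other generalized eigenspaces. The resulting coefficients are the \emph{modes} $u_\alpha$. Each has a matrix $\Omega_\alpha$, an operator $L_\alpha$ and a weight $\ang\alpha=1+|k|$. The $V_0$-mode of a cusp and all modes of a funnel are called \emph{open}, and the others \emph{closed}.

For each end we declare a Jordan basis of $W$ orthonormal. In a cusp we scale it so that the nilpotent part of $W$ is small enough to give
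\begin{equation}\label{eq:closed}
\Rea\ang{\Omega_\alpha^2v,v}\ge c_0\ang\alpha^2|v|^2\qquad\text{for all closed modes }\alpha,
\end{equation}
with $c_0>0$. We fix a smooth Hermitian metric $h$ on the flat bundle that equals $|e^{-ixW}u|$ on the ends, and use it to define $L^2$.

\subsection{The resolvent}
Fix $o\in\h$ and a norm on $V$. The following bounds are essentially those of \cite{FP1}. We derive them from an admissible norm in the sense of \cite{EKMZ}.

\begin{lemma}\label{lem:growth}
There is $c>0$ such that $\|\chi(g)\|=O(e^{c\,d(o,go)})$, the eigenvalues of $\chi(g)$ have modulus at most $e^{c\ell(g)}$ for hyperbolic $g$, and every $h$-bounded section is $O(e^{c\,d(o,z)})$ on $\h$.
\end{lemma}

\begin{proof}
In a cusp let $W=W_s+W_n$ be the Jordan decomposition; $W_s$ is Hermitian. Choose a diagonal matrix $B\le0$ with $e^{rB}W_ne^{-rB}=e^{-r}W_n$. In a funnel let $B=0$. Put $|v|'_z=|e^{rB}e^{-ixW}v|$ on the ends, and extend this smoothly over $K$. For constant $v\ne0$, the $r$-derivative of $\log|v|'_z$ is $O(1)$ and the $x$-derivative is $O(w)$. Hence $\log|v|'_z$ is $c$-Lipschitz on $\h$, uniformly in $v$. The claims follow from $|\chi(g)v|'_{gz}=|v|'_z$, with $z=o$ or $z$ on the axis of $g$, and from $|\cdot|'\le C|\cdot|_h$.
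\end{proof}

The free resolvent is $R_\h(s;z,z')=g_s(\sigma)$, where $\sigma=\cosh^2(d(z,z')/2)$ and
\begin{equation}\label{eq:gs}
g_s(\sigma)=\frac1{4\pi}\int_0^1\frac{(t(1-t))^{s-1}}{(\sigma-t)^s}\,dt
=\frac1{4\pi}\sum_{n\ge0}\frac{\Gamma(s+n)^2}{n!\,\Gamma(2s+n)}\sigma^{-s-n}.
\end{equation}
The integral shows that $|g_s|\le g_{s_1}$ for $\Rea s\ge s_1$. The difference $R_\h(s)-R_\h(s_1)$ is continuous, with value $-(\psi(s)-\psi(s_1))/2\pi$ on the diagonal; see \cite[Chapter~4]{Bo}. For $\Rea s\ge s_1$ the twisted resolvent $R(s)$ is the operator with kernel
\[
R(s;z,z')=\sum_{g\in\group}\chi(g)R_\h(s;z,gz').
\]
Summing over $\ang{g_E}$ instead defines the model resolvent $R_E(s)$.

\begin{lemma}\label{lem:unique}
Let $\Rea s\ge s_1$ and let $f$ be a smooth section with compact support in $X$. Then $u=R(s)f$ is the only solution of $(\Delta-\lambda)u=f$ that is $O(e^{c\,d(o,z)})$. In the ends, $u$ and $du$ are $O(e^{-(\Rea s-2c-1)r})$. The same holds for $R_E(s)$, with decay in the end $E$.
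\end{lemma}

\begin{proof}
We have $u=\int_\h R_\h(s;\cdot,z')f(z')\,d\mu(z')$. Lemma~\ref{lem:growth} gives
\[
|u(z)|+|du(z)|\le Ce^{c\,d(o,z)}e^{-(\Rea s-c-1)\,d(z,\operatorname{supp}f)}.
\]
For $z=(r,x)$ with $0\le x\le\ell$, both distances are $r+O(1)$. The mean of a homogeneous solution over the circle of radius $t$ about $z$ is its value at $z$ times a spherical function of size $\asymp e^{(\Rea s-1)t}$. This proves uniqueness.
\end{proof}

\subsection{Resonances}
Let $T(s)$ be a meromorphic family of operators with principal part $\sum_jT_j(s-s_0)^{-j}$. Its \emph{(McMillan) degree} $\deg_{s_0}T$ is the rank of the block matrix $(T_{i+j-1})_{i,j\ge1}$. Equivalently, it is the dimension of the space of principal parts of $T(s)v(s)$ with $v$ holomorphic. The degree is additive under direct sums and invariant under transposition. It does not increase under composition with holomorphic families.

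Once $R(s)\colon L^2_{\mathrm{cpt}}\to L^2_{\mathrm{loc}}$ has been continued meromorphically, its poles are the \emph{resonances}, with multiplicity $m(s_0)=\deg_{s_0}R$. We put
\[
\mc P_{X,\chi}(s)=s^{m(0)}\prod_{\mu\ne0}\Bigl[\Bigl(1-\frac s\mu\Bigr)e^{s/\mu+s^2/2\mu^2}\Bigr]^{m(\mu)} .
\]

\begin{lemma}\label{lem:local}
Suppose that $R$ continues meromorphically to $\C$. Then $m(s_0)=\deg_{s_0}(1_OR1_O)$ for every nonempty, relatively compact, open $O\subset X$. If $s_0\ne\frac12$, or if the pole is simple, then $m(s_0)$ is the rank of the residue.
\end{lemma}

\begin{proof}
The leading coefficient of a nonzero principal part of $R(s)f(s)$ is an eigenfunction of $\Delta$. It is real analytic, so it does not vanish identically on $O$. Hence $\deg R=\deg 1_OR$. The same argument for the transpose gives the first claim.

If $s_0\ne\frac12$, expand in the local coordinate $\lambda$. The coefficients of the principal part satisfy $R_{j+1}=(\Delta-\lambda_0)R_j=R_j(\Delta-\lambda_0)$, so the degree is $\rank R_1$. The residue in $s$ is $R_1$ followed by an invertible polynomial in $\Delta$ on its range. The case of a simple pole is clear.
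\end{proof}

For unitary twists in infinite area, a pole at $\frac12$ is simple \cite[Lemma~5.2]{DP}, so our multiplicities agree with those of \cite{DP}.

We use the following theorem of Gohberg and Sigal \cite{GS}; see also \cite[Appendix~C]{DZ}. Let $Q(s)$ be meromorphic on $\C$, with principal parts of finite rank and with Fredholm constant terms in all Laurent expansions. Suppose that $Q$ is invertible at some point. Then $Q^{-1}$ has the same properties. Near each $s_0$, up to invertible holomorphic factors on both sides, $Q$ is the direct sum of an identity and finitely many scalars $(s-s_0)^{k_j}$, and $\frac1{2\pi i}\Tr\oint Q^{-1}Q'\,ds=\sum k_j$. In particular, if $Q-1$ is meromorphic with values in the trace class, then
\begin{equation}\label{eq:GS}
\ord_{s_0}\det Q=\deg_{s_0}Q^{-1}-\deg_{s_0}Q .
\end{equation}

\subsection{Special functions}
Let $G_\infty(s)=(2\pi)^{-s}\Gamma(s)G(s)^2$, where $G$ is the Barnes function. Then
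\begin{equation}\label{eq:barnes}
G_\infty'(s)/G_\infty(s)=(2s-1)(\psi(s)-1).
\end{equation}
For an orbifold point of order $\nu$, let $g\in\group$ be a rotation by $2\pi/\nu$ about a lift of it. Write the eigenvalues of $\chi(g)$, with multiplicity, as $e^{2\pi il/\nu}$. Let $N_\nu(l,n)=\#\{k\equiv l\bmod\nu:|k|\le n\}$. For $s>0$ put
\[
\Gamma_{X^\wedge,\chi}(s)=\prod_{\text{orbifold points}}\prod_l\prod_{n=0}^{\nu-1}\Gamma\Bigl(\frac{s+n}\nu\Bigr)^{N_\nu(l,n)-\frac{2n+1}\nu}
\]
and
\begin{equation}\label{eq:wedge}
G_{X^\wedge,\chi}=\Gamma_{X^\wedge,\chi}\,G_\infty^{\dim(V)(\etop(X)-\eorb(X))}.
\end{equation}
By \cite[Lemma~2.2]{DP}, $G_{X^\wedge,\chi}$ extends to an entire function. Its zeros lie in $-\N_0$, and its order at $-n$ is the sum of $2n+1-N_\nu(l,n)$ over all orbifold points and all $l$.

\section{Model ends}\label{sec:ends}

\subsection{Model resolvents}

\begin{lemma}\label{lem:model}
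The family $R_E(s)\colon L^2_{\mathrm{cpt}}\to H^1_{\mathrm{loc}}$ continues meromorphically to $\C$.
\end{lemma}

\begin{proof}
Each term $A^kR_\h(s;z,g_E^kz')$ continues, so it suffices to consider large $|k|$, with $z,z'$ in a compact set. In a funnel, $\sigma(z,g_E^kz')$ is $e^{|k|\ell}$ times a polynomial in $e^{-|k|\ell}$ with positive constant term. In a cusp it is $k^2$ times such a polynomial in $1/k$. By \eqref{eq:gs}, $g_s(\sigma)$ has an expansion in $e^{-|k|\ell(s+j)}$, respectively $|k|^{-2s-j}$, for $j\in\N_0$, with coefficients smooth in $z,z'$ and meromorphic in $s$.

After multiplication by $A^k$, each term of this expansion sums to a geometric series in the funnel. In the cusp it sums to a combination of series $\sum_{k\ge k_0}\xi^kk^{n-2s}$ with $|\xi|=1$ and $n\in\Z$, which are Lerch zeta functions. All of these are meromorphic. The remainders converge on half-planes that exhaust $\C$.
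\end{proof}

\subsection{Dirichlet-to-Neumann matrices}
For an open mode $\alpha$, with $\Omega=\Omega_\alpha$, define
\begin{align*}
U_\alpha(s;r)&=(\cosh r)^{-s}\,{}_2F_1\bigl(\tfrac{s+i\Omega}2,\tfrac{s-i\Omega}2;s+\tfrac12;\cosh^{-2}r\bigr)&&\text{in a funnel},\\
U_\alpha(s;r)&=y^{1-s}\sum_{j\ge0}\frac{(\Omega y/2)^{2j}}{j!\,(\frac32-s)_j}&&\text{in a cusp}.
\end{align*}
Functions of $\Omega$ are defined by holomorphic functional calculus. The second sum is finite because $\Omega$ is nilpotent. Comparing coefficients shows that $L_\alpha U_\alpha=\lambda U_\alpha$. For $\Rea s\ge s_1$, the bounded solutions of $L_\alpha u=\lambda u$ are exactly the functions $U_\alpha v$. Indeed, all other solutions grow at least like $e^{(\Rea s-1)r}$. Put
\[
\wh U_\alpha(s;r)=U_\alpha(s;r)U_\alpha(s;0)^{-1},\qquad \Lambda_\alpha(s)=-\partial_r\wh U_\alpha(s;0).
\]
In a cusp, $\det U_\alpha(s;0)=1$ and $\Lambda_\alpha$ is rational. In a funnel, the connection formula for ${}_2F_1$ at $1$ gives
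\begin{equation}\label{eq:DN}
\begin{gathered}
\Lambda_\alpha(s)=b(s,\Omega)\,a(s,\Omega)^{-1},\qquad\text{where}\\
a(s,\omega)=\frac1{\Gamma(\frac{s+1+i\omega}2)\Gamma(\frac{s+1-i\omega}2)},\qquad b(s,\omega)=2a(s-1,\omega).
\end{gathered}
\end{equation}
Let $\Lambda=\bigoplus_\alpha\Lambda_\alpha$, the sum taken over all open modes. Define the entire function
\[
Z_f(s)=\prod_{\text{funnels }F}\prod_\pm\prod_{j\ge0}\det\bigl(1-\chi(g_F)^{\pm1}e^{-(s+2j+1)\ell(g_F)}\bigr),
\]
which satisfies $|Z_f(s)|\le e^{C(1+|s|^2)}$, and the polynomial
\[
p(s)=\frac{\Gamma(s-\frac12)^{n_p}}{\Gamma_c(s)}=\prod_{d\in\mc J}\ \prod_{1\le n<d/2}\bigl(s-\tfrac12-n\bigr)^{d-2n}.
\]
The next lemma is the source of both new factors in Theorem~\ref{thm:A}.

\begin{lemma}\label{lem:degree}
For every $s_0\in\C$ we have $\deg_{s_0}\Lambda=\ord_{s_0}(p\,Z_f\,\Gamma_f)$.
\end{lemma}

\begin{proof}
Put $t=s-s_0$. Let $a,b$ be commuting holomorphic matrix germs with $\det a\not\equiv0$, and let $\mc L$ be the module of holomorphic vector germs. Multiplication by $a$ identifies $(ba^{-1}\mc L+\mc L)/\mc L$ with $(b\mc L+a\mc L)/a\mc L$. Therefore
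\begin{equation}\label{eq:coprime}
\deg_{s_0}(ba^{-1})=\ord_{s_0}\det a-\dim\mc L/(a\mc L+b\mc L).
\end{equation}

\emph{Funnels.} Comparing zeros shows that the sum of $\ord_{s_0}\det a(s,\Omega_\alpha)$ over all funnel modes is $\ord_{s_0}Z_f$. Consider a generalized eigenspace of $\Omega_\alpha$, on which $\Omega_\alpha=\omega+\mathsf N$ with $\mathsf N$ nilpotent. The last term of \eqref{eq:coprime} vanishes unless $a(s_0,\omega)=b(s_0,\omega)=0$. This condition means that, for one choice of sign, both $s_0+1\pm i\omega$ and $s_0\mp i\omega$ lie in $-2\N_0$. Equivalently,
\[
s_0=\tfrac12-n\ \text{ with }n\in\N,\qquad i\omega\in\{\pm\tfrac12,\pm\tfrac32,\dots,\pm(n-\tfrac12)\}.
\]
In that case exactly one gamma factor is singular in each of $a$ and $b$. So $a$ and $b$ equal $t\pm i\mathsf N$ and $t\mp i\mathsf N$ up to invertible commuting factors. Then $a\mc L+b\mc L=t\mc L+\mathsf N\mc L$, which has codimension $\dim\ker\mathsf N=\dim\ker(A-e^{i\ell\omega})$. These codimensions add up to $f_0+\dots+f_{n-1}=-\ord_{s_0}\Gamma_f$. Thus the funnels contribute $\ord_{s_0}(Z_f\Gamma_f)$.

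\emph{Cusps.} Poles can occur only at $s_0=\frac12+n$ with $n\in\N$. Separating the terms with $j<n$ and $j\ge n$, we write
\[
tU_\alpha=t\,u_1(y)+\Omega^{2n}u_2(y).
\]
Here $u_1,u_2$ are polynomials in $\Omega$ and holomorphic at $t=0$. Modulo $\Omega$ they equal $y^{1-s}$ and $c(t)y^{1-s+2n}$, with $c(0)\ne0$. Their Wronskian at $y=1$ is therefore invertible. Let $a$ and $-b$ be the value and the derivative of $tU_\alpha$ at $y=1$. Then $a\mc L+b\mc L=t\mc L+\Omega^{2n}\mc L$ and $\det a=t^{\dim V_0}$. By \eqref{eq:coprime}, $\deg_{s_0}\Lambda_\alpha=\rank\Omega^{2n}$. A Jordan block of size $d$ contributes $\max(d-2n,0)$ to this rank, so the cusps contribute $\ord_{s_0}p$.
\end{proof}

\begin{lemma}\label{lem:bounds}
\begin{enumerate}
\item In a funnel, $\Lambda_\alpha(s_1)=2\pi|k|/\ell+O(1)$. If $\rho\ge s_1$, $|s|\le\rho$ and $\ang\alpha\ge C\rho$, then $\|\Lambda_\alpha(s)-\Lambda_\alpha(s_1)\|\le C\rho^2/\ang\alpha$.
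\item There is an open set $\mc N\subset\C$, with components of diameter at most $1$, such that $\|\Lambda_\alpha(s)\|\le C(|s|+\ang\alpha)^C$ for all open $\alpha$ and all $s\notin\mc N$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Cauchy's estimates, it suffices in a funnel to bound the scalar function $b/a$ for $\omega$ in discs of a fixed small radius about the eigenvalues of $\Omega_\alpha$.

In the situation of (1), all arguments of the gamma functions have modulus $\asymp|k|$ and lie in sectors about the imaginary axis. There $\Gamma(z+\frac12)/\Gamma(z)=z^{1/2}(1+O(z^{-1}))$, with logarithmic derivative $\frac1{2z}+O(z^{-2})$. Hence
\[
\frac ba=(s^2+\omega^2)^{1/2}\bigl(1+O(|k|^{-1})\bigr),\qquad
\partial_s\log\frac ba=\frac s{s^2+\omega^2}+O(k^{-2}).
\]
This gives (1).

The poles of $\Lambda$ lie in the union of a finite set and finitely many translates of the lattices $2\Z+2\pi i\Z/\ell$. For small $\delta$, the $\delta$-neighbourhood $\mc N$ of this union has components of diameter at most $1$. By Stirling's formula and the reflection formula, $\Gamma(z+\frac12)/\Gamma(z)=O((1+|z|)^{1/2})$ at any fixed distance from its poles. Since $\Lambda_\alpha$ is rational in a cusp, (2) follows.
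\end{proof}

Let $\theta_\alpha$ and $\phi_\alpha$ be the matrix solutions of $L_\alpha u=\lambda u$ with Cauchy data $(1,0)$ and $(0,1)$ at $r=0$. They are entire in $s$, and $\wh U_\alpha=\theta_\alpha-\phi_\alpha\Lambda_\alpha$. For $\Rea s\ge s_1$, the Dirichlet Green's function of $L_\alpha-\lambda$ with respect to $w\,dr$ is
\[
R^0_\alpha(r,r')=\phi_\alpha(r_<)\wh U_\alpha(r_>),\qquad r_<=\min(r,r'),\quad r_>=\max(r,r').
\]

\begin{lemma}\label{lem:energy}
For fixed real $s\ge s_1$,
\[
(2s-1)\int_0^\infty\wh U_\alpha^2\,w\,dr=\Lambda_\alpha'(s),\qquad \int_0^\infty\|\wh U_\alpha\|^2w\,dr=O(\ang\alpha^{-1}).
\]
\end{lemma}

\begin{proof}
The function $\partial_s\wh U_\alpha$ vanishes at $r=0$ and solves $(L_\alpha-\lambda)\partial_s\wh U_\alpha=(1-2s)\wh U_\alpha$. Multiplying by $\wh U_\alpha w$ and integrating by parts gives the first formula.

For the second we need only consider funnels. Pair the equation for $u=\wh U_\alpha v$ with $w^3u$:
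\[
\int_0^\infty\bigl(w^3|u'|^2+2w^2w'\ang{u',u}+w\ang{\Omega_\alpha^2u,u}+s(s-1)w^3|u|^2\bigr)dr=\ang{\Lambda_\alpha v,v}.
\]
We have $|w'|\le w$ and $\Rea\ang{\Omega_\alpha^2u,u}\ge(c_1\ang\alpha^2-C)|u|^2$ with $c_1>0$. For large $s_1$, the real part of the left side is therefore at least $c_1\ang\alpha^2\int|u|^2w\,dr$. The right side is $O(\ang\alpha|v|^2)$ by Lemma~\ref{lem:bounds}.
\end{proof}

\section{Two examples}\label{sec:examples}

The following computations do not use Theorem~\ref{thm:A}.

\begin{example}
Let $\group=\mathrm{PSL}_2(\Z)$ and let $\chi$ be the symmetric square of the standard representation. For hyperbolic $g$, the eigenvalues of $\chi(g)$ are $1$ and $e^{\pm\ell(g)}$. Hence
\[
Z_{X,\chi}(s)=Z_X(s-1)Z_X(s)Z_X(s+1),
\]
where $Z_X$ is the untwisted function. As $Z_X$ has a simple pole at $\frac12$, the function $Z_{X,\chi}$ has a pole at $\frac32$. No factor of the unitary formula can produce it. Here $\mc J=\{3\}$ and $\Gamma_c(s)=\Gamma(s-\frac12)^2\,\Gamma(s-\frac32)$.
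\end{example}

\begin{example}
Let $\group=\ang g$ with $g$ hyperbolic of length $\ell$, and let $\chi(g)=e^{\ell/2}$. The real zeros of $Z_{X,\chi}$ are a simple zero at $\frac12$ and double zeros at $-\frac12-\N_0$. Only the mode $k=0$ can have real resonances. Conjugation by $(\cosh r)^{1/2}$ turns $L_0$ into $-\partial_r^2+\frac14$ on $\R$, whose only resonance is $\frac12$. The double zeros come from $\Gamma_f(s)=\Gamma(s+\frac12)^2$.
\end{example}

\section{Elements of spectral theory}\label{sec:spectral}

\subsection{A boundary value problem}
Let $\mc H\subset L^2(X)$ consist of the sections whose open modes vanish in all ends, and let $\Pi$ be the orthogonal projection onto $\mc H$. It is local in $r$, so it also acts on $L^2_{\mathrm{loc}}$. Let $\mc V$ be the Hilbert space of those $u\in\mc H$ for which
\[
\|u\|_{\mc V}^2=\|u\|^2_{H^1(K)}+\sum_{\alpha\text{ closed}}\ell\int_1^\infty\bigl(|\partial_yu_\alpha|^2+\ang\alpha^2|u_\alpha|^2\bigr)dy<\infty
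\]
and whose closed modes are continuous across $\partial K$. Let $\iota\colon\mc V\to\mc H$ be the inclusion.

Let $\mc B^t$ be the space of sequences $(v_\alpha)_{\alpha\text{ open}}$ with $\sum\ell\ang\alpha^{2t}|v_\alpha|^2<\infty$. Taking the open modes of the boundary value of $u|_K$ defines a bounded surjection $\gamma\colon\mc V\to\mc B^{1/2}$. We write $\iota^*\colon\mc H\to\mc V^*$ and $\gamma^*\colon\mc B^{-1/2}\to\mc V^*$ for the adjoints into the antidual of $\mc V$.

The singular values of $\iota$ satisfy
\begin{equation}\label{eq:weyl}
\mu_j(\iota)=O(j^{-1/2}).
\end{equation}
To see this, use Neumann bracketing. On $K$ it is Weyl's bound. On the piece $2^n\le y\le2^{n+1}$ of a cusp, the $L^2$-weight $y^{-2}$ is at most $4^{-n}$. The Neumann eigenvalues there are thus bounded below by the numbers $4^n(1+|k|)^2+\pi^2l^2$ with $k\in\Z$ and $l\in\N_0$. Only $O(\tau)$ triples $(n,k,l)$ give a value at most $\tau$.

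Let $\nabla$ be the connection dual to the flat connection $d$ with respect to $h$. It differs from $d$ by a term of order zero. Define a bounded operator $\mathfrak a\colon\mc V\to\mc V^*$ by the form
\[
\mathfrak a(u,v)=\int_K\ang{du,\nabla v}\,d\mu+\sum_{\alpha\text{ closed}}\ell\int_1^\infty\bigl(\ang{\partial_yu_\alpha,\partial_yv_\alpha}+\ang{\Omega_\alpha^2u_\alpha,v_\alpha}\bigr)dy,
\]
and put
\[
P(s)=\mathfrak a-\lambda\,\iota^*\iota+\gamma^*\Lambda(s)\gamma .
\]
Let $\Lambda_0$ be $2\pi|k|/\ell$ on funnel modes and $0$ on open cusp modes. By \eqref{eq:closed}, the operator $\mathfrak a+C\iota^*\iota+\gamma^*\Lambda_0\gamma$ is coercive for large $C$. By \eqref{eq:weyl} and Lemma~\ref{lem:bounds}(1), $P(s)$ differs from it by a meromorphic family of compact operators with principal parts of finite rank. In particular, $P(s)$ is Fredholm of index $0$ away from its poles.

\begin{prop}\label{prop:res}
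Let $\Rea s\ge s_1$. Then $P(s)$ is invertible, and
\begin{equation}\label{eq:PiR}
\iota P(s)^{-1}\iota^*f=\Pi R(s)f\qquad\text{for compactly supported }f\in\mc H .
\end{equation}
With $M(s)=\gamma P(s)^{-1}\gamma^*$, the block of $R(s)$ from an open mode $\beta$ to an open mode $\alpha$ has the kernel
\begin{equation}\label{eq:block}
R_{\alpha\beta}(r,r')=\delta_{\alpha\beta}R^0_\alpha(r,r')+\wh U_\alpha(r)M_{\alpha\beta}\wh U_\beta(r').
\end{equation}
Moreover, $R$ continues meromorphically to $\C$, and $m(s_0)=\deg_{s_0}P^{-1}<\infty$ for all $s_0$.
\end{prop}

\begin{proof}
Let $f$ be smooth with compact support, and let $u=R(s)f$. By Lemma~\ref{lem:unique}, $\Pi u\in\mc V$ and each open mode of $u$ is bounded. Hence $u_\alpha=R^0_\alpha f_\alpha+\wh U_\alpha u_\alpha(0)$, and
\[
u_\alpha'(0)=-\Lambda_\alpha u_\alpha(0)+\eta_\alpha,\qquad \eta_\alpha=\int_0^\infty\wh U_\alpha f_\alpha\,w\,dr .
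\]
Apply Green's formula on $K$ and on the cusps. The boundary terms of the closed modes cancel, and we obtain
\[
P(s)\Pi u=\iota^*\Pi f+\gamma^*\eta .
\]
If $f\in\mc H$, then $\eta=0$. Since $\iota^*$ has dense range, so does $P(s)$. Being Fredholm of index $0$, it is invertible, and \eqref{eq:PiR} follows. If $f$ is supported in an end and has only the mode $\beta$, then $\Pi f=0$ and $(u_\alpha(0))_\alpha=M\eta$. This gives \eqref{eq:block}.

By the theorem of Gohberg and Sigal, $P^{-1}$ is meromorphic on $\C$ with principal parts of finite rank. So $1_KR1_K\colon L^2(K)\to H^1(K)$ continues. Choose a cut-off $\varphi(r)$ that equals $1$ near $r\ge0$ and is supported in $r>-\epsilon$. The uniqueness in Lemma~\ref{lem:unique} gives, for $\Rea s\ge s_1$,
\begin{align*}
\varphi Rf&=R_E\bigl(\varphi f+[\Delta,\varphi]Rf\bigr)&&\text{if }\operatorname{supp}f\subset K,\\
Rf&=\varphi R_Ef-R[\Delta,\varphi]R_Ef&&\text{if }\operatorname{supp}f\subset E.
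\end{align*}
The commutator is supported in $K$. By Lemma~\ref{lem:model}, the first identity continues $R1_K$, and then the second continues $R$.

Finally, $\iota$ is injective and $\iota^*$ has dense range, so \eqref{eq:PiR} implies
\[
\deg_{s_0}(1_KR1_K)\le\deg_{s_0}P^{-1}\le\deg_{s_0}R .
\]
The outer terms are equal by Lemma~\ref{lem:local}.
\end{proof}

\subsection{The determinant}
Put $P_1=P(s_1)$ and $\zeta(s)=s(s-1)-s_1(s_1-1)$. On $\mc V^*$ we have
\[
Q(s):=P(s)P_1^{-1}=1+\zeta(s)T+S(s),
\]
where
\[
T=\iota^*\iota P_1^{-1},\qquad S(s)=\gamma^*\bigl(\Lambda(s)-\Lambda(s_1)\bigr)\gamma P_1^{-1}.
\]
By \eqref{eq:weyl}, $\mu_j(T)=O(1/j)$. As maps $\mc B^{1/2}\to\mc B^{-1/2}$, the blocks of $\Lambda(s)-\Lambda(s_1)$ have norm $O(\ang\alpha^{-2})$ by Lemma~\ref{lem:bounds}(1). So $S$ is meromorphic with values in the trace class, and
\[
D(s)=\det\bigl(Q(s)e^{-\zeta(s)T}\bigr)
\]
is meromorphic on $\C$, with $D(s_1)=1$.

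\begin{prop}\label{prop:D}
For all $s_0\in\C$,
\begin{equation}\label{eq:ordD}
\ord_{s_0}D=m(s_0)-\deg_{s_0}\Lambda .
\end{equation}
For $\Rea s\ge s_1$, the operator $\mc T(s)=\iota(P(s)^{-1}-P_1^{-1})\iota^*$ is of trace class, and
\begin{equation}\label{eq:logD}
\frac{D'(s)}{D(s)}=(2s-1)\Tr\mc T(s)+\sum_{\alpha\text{ open}}\tr\bigl(\Lambda_\alpha'(s)M_{\alpha\alpha}(s)\bigr).
\end{equation}
\end{prop}

\begin{proof}
Since $\gamma$ has a bounded right inverse, $\deg P=\deg\Lambda$. Thus \eqref{eq:ordD} follows from \eqref{eq:GS} and Proposition~\ref{prop:res}. Differentiating the determinant gives
\[
D'/D=\Tr\bigl((2s-1)(Q^{-1}-1)T+Q^{-1}S'\bigr).
\]
The singular values of $P^{-1}-P_1^{-1}=-P^{-1}(\zeta T+S)$ are $O(1/j)$, so $(P^{-1}-P_1^{-1})\iota^*$ is of trace class. Now \eqref{eq:logD} follows by cyclicity of the trace.
\end{proof}

\section{Regularized traces}\label{sec:traces}

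In this section $s\ge s_1$ is real. Let $X_Y$ be $X$ with the regions $y>Y$ removed from the cusps. We compute
\[
I_Y(s)=\int_{X_Y}\tr(R-R_\h)(s;z,z)\,d\mu=\int_{X_Y}\sum_{g\ne1}\tr\chi(g)\,R_\h(s;z,gz)\,d\mu
\]
in two ways. We use
\begin{gather}
4(2s-1)\int_0^\infty g_s\bigl(\cosh^2\tfrac t2+v^2\bigr)dv=e^{-(s-1/2)|t|},\label{eq:abel}\\
4(2s-1)\int_0^\infty g_s(1+v^2)\log v\,dv=\psi(\tfrac12)-\psi(s-\tfrac12)-\frac1{2s-1}.\label{eq:log}
\end{gather}
The first formula says that integrating $R_\h$ along a horocycle gives the Green's function $y_<^sy_>^{1-s}/(2s-1)$ of $-y^2\partial_y^2-\lambda$. For the second, \eqref{eq:gs} and two beta integrals give
\[
\int_0^\infty g_s(1+v^2)v^{2t-1}dv=\frac{\Gamma(t)^2\,\Gamma(s-t)}{8\pi\,\Gamma(s+t)},
\]
which we differentiate at $t=\frac12$.

\begin{lemma}\label{lem:geom}
There is a constant $c_2$, independent of $s$, such that as $Y\to\infty$,
\[
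(2s-1)I_Y=\frac{Z_{X,\chi}'}{Z_{X,\chi}}-\frac{\Gamma_{X^\wedge,\chi}'}{\Gamma_{X^\wedge,\chi}}
+n_p\Bigl(\log Y-\psi(s-\tfrac12)-\frac1{2s-1}\Bigr)+c_2+o(1).
\]
\end{lemma}

\begin{proof}
We sort the sum by conjugacy classes and unfold. Lemma~\ref{lem:growth} and the positivity of $g_s$ justify the rearrangements.

Let $g$ be primitive hyperbolic of length $\ell$. In Fermi coordinates about its axis, with $u=\sinh r$, we have $d\mu=du\,dx$ and $\sigma(z,g^kz)=\cosh^2\frac{k\ell}2+u^2\sinh^2\frac{k\ell}2$. By \eqref{eq:abel}, the class of $g^k$, $k\ge1$, contributes $\tr\chi(g^k)\,\ell e^{-sk\ell}/(1-e^{-k\ell})$ in the limit. These terms sum to $Z_{X,\chi}'/Z_{X,\chi}$.

Let $g$ be a rotation by $2\pi/\nu$, and let $\vartheta=\pi k/\nu$ with $0<k<\nu$. The classical elliptic orbital integral (see \cite[Section~2.3]{Fi}) is
\[
(2s-1)\int_{\ang g\backslash\h}R_\h(s;z,g^kz)\,d\mu=\frac1\nu\sum_{n\ge0}\frac{\sin(2n+1)\vartheta}{(s+n)\sin\vartheta}.
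\]
Insert $\sin(2n+1)\vartheta/\sin\vartheta=\sum_{|j|\le n}e^{2ij\vartheta}$ and sum over $k$. An eigenvalue $e^{2\pi il/\nu}$ then contributes $\sum_ne_n/(s+n)$, where $e_n=N_\nu(l,n)-(2n+1)/\nu$. The sequence $e_n$ is $\nu$-periodic with mean zero, so this sum equals $-\frac1\nu\sum_{n<\nu}e_n\psi(\frac{s+n}\nu)$. In total we get $-\Gamma_{X^\wedge,\chi}'/\Gamma_{X^\wedge,\chi}$.

For a cusp, the unfolded domain is $\{0<y\le Y,\ 0\le x\le\ell\}$ minus a subset of $\{y\le1\}$ that decreases to the empty set. Substitute $v=|k|\ell/2y$. Up to $o(1)$, an eigenvalue $\xi$ of $A$, counted with algebraic multiplicity, contributes
\[
2(2s-1)\int_0^\infty g_s(1+v^2)\sum_{1\le|k|\le2vY/\ell}\frac{\xi^k}{|k|}\,dv .
\]
If $\xi\ne1$, the inner sum is bounded and converges, because $|\xi|=1$. By \eqref{eq:abel} the limit is independent of $s$. If $\xi=1$, the inner sum minus $2\log(vY)$ is $O(1+|\log v|)$ and converges to a constant. Then \eqref{eq:abel} and \eqref{eq:log} give the remaining term.
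\end{proof}

\begin{prop}\label{prop:ZD}
There is a polynomial $q_1$ of degree at most $2$ such that for $s\ge s_1$,
\[
Z_{X,\chi}(s)=e^{q_1(s)}\,\Gamma_{X^\wedge,\chi}(s)\,G_\infty(s)^{\kappa}\,\Gamma(s-\tfrac12)^{n_p}\,Z_f(s)\,D(s).
\]
\end{prop}

\begin{proof}
We split $I_Y$ into three parts.

\emph{Funnels.} The Dirichlet resolvent of a funnel $F$ has the kernel $R^0_F(z,z')=R_F(z,z')-R_F(z,z'^*)$, where $*$ is the reflection $r\mapsto-r$. Its blocks are the $R_\alpha^0$. We have $\sigma(z,g_F^kz^*)=(1+u^2)\cosh^2\frac{k\ell}2$. So \eqref{eq:abel} gives
\[
(2s-1)\int_F\tr(R^0_F-R_\h)\,d\mu=-\frac{\ell\dim V}4+\ell\sum_{k\ne0}\tr(A^k)\frac{e^{-(s+1)|k|\ell}}{1-e^{-2|k|\ell}} .
\]
Summed over the funnels, this is $Z_f'/Z_f$ plus a constant.

The kernel of $R-R_F^0$ is smooth in the interior of $F\times F$. By \eqref{eq:block}, for fixed $r>0$ the $x$-integral of its trace on the diagonal is $\sum_\alpha\tr(M_{\alpha\alpha}\wh U_\alpha(r)^2)$. As $M\colon\mc B^{-1/2}\to\mc B^{1/2}$ is bounded, $M_{\alpha\alpha}=O(\ang\alpha^{-1})$. By Lemma~\ref{lem:energy} we may integrate termwise, and
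\[
(2s-1)\int_F\tr(R-R_F^0)\,d\mu=\sum_{\alpha\text{ in }F}\tr(\Lambda_\alpha'M_{\alpha\alpha}).
\]

\emph{Open cusp modes.} Here $R^0_\alpha$ is a polynomial in the nilpotent matrix $\Omega_\alpha$. Its constant term is the scalar Green's function $(y_<^s-y_<^{1-s})y_>^{1-s}/(2s-1)$. Put $J_\alpha=\int_0^{\log Y}\tr R_{\alpha\alpha}(r,r)\,w\,dr$. By \eqref{eq:block} and Lemma~\ref{lem:energy},
\[
(2s-1)J_\alpha=\dim(V_0)\Bigl(\log Y-\frac1{2s-1}\Bigr)+\tr(\Lambda_\alpha'M_{\alpha\alpha})+o(1).
\]

\emph{The rest.} What remains of $I_Y$ is
\[
\Theta_Y(s)=\int_{X_0\cap X_Y}\tr(R-R_\h)(s;z,z)\,d\mu-\sum_{\text{cusps}}J_\alpha .
\]
By Lemma~\ref{lem:geom} and the two steps above, it has a limit $\Theta(s)$ as $Y\to\infty$. By \eqref{eq:PiR}, the trace class operator $\mc T(s)$ has the kernel of $\Pi(R(s)-R(s_1))\Pi$. This kernel is continuous on $K\times K$ and on the square of each cusp. Hence the trace of $1_{X_Y}\mc T(s)1_{X_Y}$ is the integral of the kernel over the diagonal, and it tends to $\Tr\mc T(s)$. Using the diagonal value of $R_\h(s)-R_\h(s_1)$, we find
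\[
\Theta(s)-\Theta(s_1)=\Tr\mc T(s)+\kappa\bigl(\psi(s)-\psi(s_1)\bigr).
\]

Add the three parts, and use \eqref{eq:logD} and \eqref{eq:barnes}. This gives
\[
(2s-1)I_Y=\frac{D'}D+\frac{Z_f'}{Z_f}+\kappa\frac{G_\infty'}{G_\infty}+n_p\Bigl(\log Y-\frac1{2s-1}\Bigr)+c_3s+c_4+o(1)
\]
with constants $c_3,c_4$. Compare with Lemma~\ref{lem:geom} and integrate.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{The factorization}
Put $\Xi=p\,Z_fD$. By \eqref{eq:ordD} and Lemma~\ref{lem:degree},
\begin{equation}\label{eq:ordXi}
\ord_{s_0}\Xi=m(s_0)-\ord_{s_0}\Gamma_f\ge0 .
\end{equation}
So $\Xi$ is entire. Also $\Xi(s_1)\ne0$.

\begin{lemma}\label{lem:order}
For each large $\rho$ there is a number $\tau_\rho=O(\log\rho)$ such that
\[
|\Xi(s)e^{\tau_\rho\zeta(s)}|\le e^{C\rho^2}\qquad\text{for }|s|\le\rho .
\]
\end{lemma}

\begin{proof}
Let $|s|\le\rho+1$ and $s\notin\mc N$. Write $T=T_1+T_2$, where $T_1$ consists of the first $\lceil C_1\rho^2\rceil$ terms of the singular value decomposition. For a large constant $C_1$ we have $\|\zeta T_2\|\le\frac12$ and $\|\zeta T_2\|_{\mathrm{HS}}^2=O(\rho^2)$. Put $\tau_\rho=\Tr T_1=O(\log\rho)$. Then
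\[
D(s)e^{\tau_\rho\zeta}=\det\bigl(1+(\zeta T_1+S)(1+\zeta T_2)^{-1}\bigr)\,\det\bigl((1+\zeta T_2)e^{-\zeta T_2}\bigr).
\]
This identity is clear if $T_2$ has finite rank, and follows in general by approximation in the Hilbert--Schmidt norm.

We use the standard determinant inequalities \cite{Si}. The second factor has modulus at most $\exp(\frac12\|\zeta T_2\|^2_{\mathrm{HS}})$. By the inequalities of Weyl and Ky Fan, the logarithm of the modulus of the first factor is at most
\[
C\sum_{j\le\lceil C_1\rho^2\rceil}\log\Bigl(1+\frac{C\rho^2}j\Bigr)+C\sum_{\alpha\text{ open}}\log\Bigl(1+\frac{C\|\Lambda_\alpha(s)-\Lambda_\alpha(s_1)\|}{\ang\alpha}\Bigr).
\]
The first sum is $O(\rho^2)$. By Lemma~\ref{lem:bounds}, the terms of the second sum with $\ang\alpha\le C\rho$ contribute $O(\rho\log\rho)$, and the others contribute $O(\rho)$. Together with $|pZ_f|\le e^{C\rho^2}$, this proves the bound outside $\mc N$. The maximum principle on the components of $\mc N$ finishes the proof.
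\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A} for non-elementary $\group$]
The statement about the resolvent is Proposition~\ref{prop:res}. Apply Jensen's formula to $\Xi e^{\tau_\rho\zeta}$ with centre $s_1$, where $\zeta$ vanishes. With \eqref{eq:ordXi} this gives
\begin{equation}\label{eq:upper}
N(\rho)=O(\rho^2).
\end{equation}
In particular $\mc P_{X,\chi}$ converges. By Lemma~\ref{lem:order} and \eqref{eq:ordXi}, $\Xi\,\Gamma_f$ is entire of order at most $2$, and its zeros are the resonances. Hadamard's theorem yields $\Xi=e^{q_2}\mc P_{X,\chi}/\Gamma_f$ with $\deg q_2\le2$. By the definition of $p$,
\[
\Gamma(s-\tfrac12)^{n_p}Z_fD=\Gamma_c\,\Xi .
\]
Proposition~\ref{prop:ZD} and \eqref{eq:wedge} now give the asserted formula for $s\ge s_1$. Its right side is meromorphic on $\C$, which provides the continuation.
\end{proof}

\subsection{Counting resonances}

\begin{proof}[Proof of Theorem~\ref{thm:B} for non-elementary $\group$]
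The upper bound is \eqref{eq:upper}. Differentiate the logarithm of the factorization three times, and let $s\to\infty$ along a ray in the open right half-plane. The term from $Z_{X,\chi}$ decays exponentially, and the gamma factors give $O(|s|^{-2})$. By \eqref{eq:barnes}, $(\log G_\infty)'''=2/s+O(|s|^{-2})$. Hence
\begin{equation}\label{eq:cubic}
\sum_\mu\frac{m(\mu)}{(s-\mu)^3}=-\frac\kappa s+O(|s|^{-2}).
\end{equation}
All resonances satisfy $\Rea\mu<s_1$. Take $s=\rho$ large and $L\ge2$. By \eqref{eq:upper}, the terms with $|\mu|>L\rho$ contribute at most $C/(L\rho)$. The others contribute at most $8N(L\rho)/\rho^3$. For a large fixed $L$ we obtain $N(L\rho)\ge\kappa\rho^2/16$, which is the lower bound.

Now let $X$ have finite area. Then $\Lambda$ is a rational matrix function of finite size. Since $\zeta(1-s)=\zeta(s)$,
\[
\frac{D(1-s)}{D(s)}=\det\bigl(1+(\Lambda(1-s)-\Lambda(s))M(s)\bigr).
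\]
Evaluate \eqref{eq:block} at $r=0$, $r'=1$ and use $|g_s|\le g_{s_1}$. This gives $M(s)=O(e^{\Rea s})$ for $\Rea s\ge s_1$. So $s^{-C}e^{-Cs}D(1-s)/D(s)$ is bounded and holomorphic on this half-plane, and its zeros satisfy the Blaschke condition. By \eqref{eq:ordD}, each sector $|\arg(-\mu)|\le\frac\pi2-\delta$ therefore contains only $O(\rho)$ resonances of modulus at most $\rho$.

Let $\mathfrak n$ be a vague limit, along a sequence $\rho\to\infty$, of the measures $\rho^{-2}\sum_\mu m(\mu)\delta_{\mu/\rho}$. By the above it is supported on $i\R$, which we parametrize by $it$. By \eqref{eq:upper}, $\mathfrak n([-t,t])\le Ct^2$ for all $t>0$. From \eqref{eq:upper} and \eqref{eq:cubic} we get, for $\Rea s>0$,
\[
\int_\R\frac{d\mathfrak n(t)}{(s-it)^3}=-\frac\kappa s=\int_\R\frac{\kappa|t|\,dt}{(s-it)^3}.
\]
Thus the real measure $\mathfrak n-\kappa|t|\,dt$ is annihilated by convolution with $(1+it)^{-3}$. The Fourier transform of this function is smooth and nonzero on an open half-line. So the Fourier transform of the measure vanishes on that half-line, and by reality on the opposite one. The measure is therefore a polynomial times $dt$, and the bound $Ct^2$ forces it to be a multiple of $t\,dt$. Hence $\mathfrak n$ has no atoms and $\mathfrak n([-1,1])=\kappa$. As this holds for every limit, $N(\rho)\sim\kappa\rho^2$.
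\end{proof}

\subsection{Elementary groups}\label{sec:elem}
It remains to prove Theorem~\ref{thm:A} and \eqref{eq:upper} when $\group$ is finite, infinite cyclic or infinite dihedral. If $\group$ is finite, then $\chi$ is unitarizable, and both statements are contained in the explicit computations of \cite[Sections~3.2 and~3.3]{DP}. In the other cases $R$ is a finite sum of translates of a model resolvent. So it continues by Lemma~\ref{lem:model}, and its principal parts can be computed mode by mode.

\emph{The parabolic cylinder.} Here $Z_{X,\chi}=1$ and $\etop(X)=0$. On a generalized eigenspace of a closed mode, choose the sign so that $\Omega=\pm\Omega_\alpha$ has positive spectrum. The Green's function is then $\sqrt{yy'}\,I_{s-1/2}(\Omega y_<)K_{s-1/2}(\Omega y_>)$, which is entire in $s$. On the open mode it is
\[
(2s-1)^{-1}\,U_\alpha(1-s;r_<)\,U_\alpha(s;r_>).
\]
Its poles are simple and lie at the points $\frac12+n$ with $n\in\Z$. The series for $U_\alpha$ shows that the residue is a nonzero multiple of
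\[
U_\alpha(\tfrac12-|n|;r)\,\Omega_\alpha^{2|n|}\,U_\alpha(\tfrac12-|n|;r').
\]
Hence $m(\frac12+n)=\sum_{d\in\mc J}\max(d-2|n|,0)$. This is the order of $\Gamma_{\mathrm{disk}}/\Gamma_c$ at $\frac12+n$, and that function is a polynomial with no other zeros. The claims follow.

\emph{Groups preserving a geodesic.} Cutting $X$ along the image of the geodesic leaves two funnels if $\group$ is cyclic, and one funnel if $\group$ is dihedral. There are no cusps, and $\kappa=0$. Define an involution $J$ on boundary values as follows. In the cyclic case it exchanges the two circles. In the dihedral case $Jv(x)=\chi(\varsigma)v(-x)$, where $\varsigma\in\group$ acts by $(r,x)\mapsto(-r,-x)$. A smooth section on $X$ satisfies $Ju=u$ and $J\partial_ru=-\partial_ru$ at $r=0$. The involution commutes with $\partial_x^2$, and hence with $\Lambda$, $\theta=\bigoplus\theta_\alpha$ and $\phi=\bigoplus\phi_\alpha$.

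Put $\pi_\pm=\frac12(1\pm J)$. Applying $\pi_+$ to $u'(0)=-\Lambda u(0)+\eta$ shows that \eqref{eq:block} holds with $M=\Lambda^{-1}\pi_+$. Define
\[
D(s)=\det\bigl(\pi_-+\pi_+\Lambda(s)\Lambda(s_1)^{-1}\bigr).
\]
Then \eqref{eq:logD} holds with $\mc T=0$. Substituting $\wh U=\theta-\phi\Lambda$ into \eqref{eq:block}, we see that modulo entire blocks the kernel of $R$ is
\[
\theta(r)\Lambda^{-1}\pi_+\theta(r')-\phi(r)\Lambda\pi_-\phi(r').
\]
Taking Cauchy data at $r=r'=0$ gives $m(s_0)=\deg_{s_0}(\Lambda^{-1}\pi_+)+\deg_{s_0}(\Lambda\pi_-)$. By \eqref{eq:GS},
\[
\ord_{s_0}D=\deg_{s_0}(\Lambda^{-1}\pi_+)-\deg_{s_0}(\Lambda\pi_+)=m(s_0)-\deg_{s_0}\Lambda,
\]
which is \eqref{eq:ordD}. Proposition~\ref{prop:ZD}, Lemma~\ref{lem:order} and the proof of Theorem~\ref{thm:A} now apply with $\Theta=0$ and $T=0$. This completes the proofs of Theorems~\ref{thm:A} and~\ref{thm:B}.\qed

\end{document}
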